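\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\m}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\lrc}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\title[Conformal Killing $2$-forms and Liouville's theorem]{Conformal Killing $2$-Forms on Symmetric Spaces and Liouville's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C25, 53C35}
\keywords{conformal Killing forms, compact symmetric spaces, flats, Cayley plane}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Moroianu and Semmelmann that $\mathbb S^n$, $\CP^m$ and $\HP^q$ are the only compact simply connected symmetric spaces of dimension at least $3$ with a non-Killing conformal Killing $2$-form. Higher rank is excluded by Liouville's theorem on bounded entire functions, and the Cayley plane by a trace computation.
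\end{abstract}

\maketitle

\section{Introduction}

A $2$-form $\psi$ on a Riemannian manifold $(M^n,g)$ is \emph{conformal Killing} if
\begin{equation}\label{eq:ck}
 \nabla_X\psi=\frac13\,X\lrc d\psi+X\wedge\xi,
 \qquad\text{where}\quad \xi:=-\frac1{n-1}\,\delta\psi,
\end{equation}
for all tangent vectors $X$. It is \emph{Killing} if in addition $\xi=0$.

Solutions with $\xi\ne0$ are known on round spheres \cite{Se}, on complex projective spaces \cite{MS03} and on quaternionic projective spaces \cite{DP}. Moroianu and Semmelmann \cite[Thm.~1.1]{MS26} recently showed that no other compact simply connected symmetric space has one. The aim of this note is to prove their result by elementary means.

\begin{thm}\label{thm:main}
A compact simply connected Riemannian symmetric space of dimension $n\ge3$ carries a conformal Killing $2$-form with $\delta\psi\neq0$ if and only if it is homothetic to $\mathbb S^n$, $\CP^m$ or $\HP^q$.
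\end{thm}

The proof in \cite{MS26}, which is the only one we know of, uses the classification of Killing forms on symmetric spaces \cite{BMS} to construct an invariant $4$-form, and then goes through Cartan's list. It requires the vanishing of invariant $4$-forms for simple isotropy, the fourth Betti numbers of Grassmannians, a nullity theorem from c-projective geometry, and the quaternionic-K\"ahler rigidity theorem of \cite{DP}. Group manifolds and products need separate arguments.

None of these tools is needed here. Our main observation is that along a flat plane, equation \eqref{eq:ck} contains the Cauchy--Riemann equations. Liouville's theorem then forces $\xi$ to be tangent to every flat plane, so $\xi=0$ as soon as the rank is at least two. This disposes at once of all spaces of higher rank, reducible or not (Section~\ref{sec:rank}). In rank one only the Cayley plane has to be excluded. There $\psi$ turns out to be an eigenform of the curvature operator, and the eigenvalue is incompatible with $\xi\ne0$ (Section~\ref{sec:cayley}). The only results quoted are textbook facts on symmetric spaces, listed in Section~\ref{sec:prelim}.

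Several ingredients have precedents. Restriction to flats is used in the study of symmetric Killing tensors, see for instance \cite{MN}. Lemma~\ref{lem:aut} is the Einstein case of Tachibana's integrability condition \cite{Ta}, see also \cite{Ba}. Lemma~\ref{lem:div} is a form of the conservation law for the contraction of $\psi$ with the Weyl tensor, which goes back to Penrose \cite{Pe}, see also \cite{LS}. We include short proofs of both lemmas. That simple isotropy is an obstruction was shown in \cite[Lemma~5.1]{MS26} by a different method.

\section{Preliminaries}\label{sec:prelim}

We use the metric to identify vectors with $1$-forms, and $2$-forms with skew-symmetric endomorphisms, so that
\[
 \psi(X,Y)=g(\psi X,Y)=\langle\psi,X\wedge Y\rangle .
\]
The curvature tensor is $R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The curvature operator is the symmetric endomorphism $\cR$ of $\Lambda^2TM$ given by $\cR(X\wedge Y)=-R_{X,Y}$. It is the identity on the unit sphere, and its trace is half the scalar curvature. Throughout, $\{e_i\}$ denotes an orthonormal basis.

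Evaluating \eqref{eq:ck} on the pair $(X,Z)$ removes the term $d\psi$:
\begin{equation}\label{eq:basic}
 (\nabla_X\psi)(X,Z)=|X|^2g(\xi,Z)-g(X,Z)\,g(\xi,X).
\end{equation}

Now let $M$ be a compact simply connected symmetric space, $G$ the identity component of its isometry group, and $K$ the stabilizer of an arbitrary point $o$. In the Cartan decomposition $\g=\kk\oplus\m$ we identify $\m$ with $T_oM$, and $\kk$ with its image in $\mathfrak{so}(\m)=\Lambda^2\m$. The following facts are classical, see \cite[Chs.~IV, V, X]{He} and \cite[Ch.~8]{Wo}.
\begin{enumerate}
\item[(S1)] $R$ is parallel, and $R_{X,Y}Z=-[[X,Y],Z]$ on $\m$. The Ricci tensor is positive definite.
\item[(S2)] For $X\in\m$, the curve $\exp(tX)o$ is the geodesic with initial velocity $X$, and the differential of $\exp(tX)$ at $o$ is the parallel transport along it.
\item[(S3)] Every vector of $\m$ lies in an abelian subspace of $\m$ whose dimension is the rank of $M$.
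\item[(S4)] Every linear isometry of $T_oM$ preserving $R$ is the differential of an isometry of $M$ fixing $o$.
\item[(S5)] If $M$ has rank one, it is homothetic to $\mathbb S^n$, $\CP^m$, $\HP^q$ or the Cayley plane $\OP^2$. The latter is an Einstein manifold of dimension $16$, and its isotropy algebra $\kk=\mathfrak{spin}(9)$ is simple of dimension $36$.
\end{enumerate}

\section{The case of higher rank}\label{sec:rank}

In this section $\psi$ is a conformal Killing $2$-form on a compact simply connected symmetric space $M$. The next lemma is the heart of the proof.

\begin{lem}\label{lem:flat}
If $X,Y\in\m$ are orthonormal and $[X,Y]=0$, then $\xi_o$ is a linear combination of $X$ and $Y$.
\end{lem}

\begin{proof}
The map $a(s,t):=\exp(sX+tY)$ is a homomorphism from $\R^2$ to $G$. Put $F(s,t):=a(s,t)o$, and extend each $Z\in\m$ to the vector field $da(s,t)_o(Z)$ along $F$, still denoted by $Z$. By (S2) and the homomorphism property, these fields are parallel along $F$, and $\partial_sF=X$, $\partial_tF=Y$.

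Fix $Z\in\m$ orthogonal to $X$ and $Y$, and consider the functions
\[
 u:=\psi(X,Z),\qquad v:=\psi(Y,Z)
\]
on $\R^2$. Applying \eqref{eq:basic} to the pairs $(X,Z)$, $(Y,Z)$ and $(X+Y,Z)$ gives
\[
 \partial_su=g(\xi,Z),\qquad \partial_tv=g(\xi,Z),\qquad
 (\partial_s+\partial_t)(u+v)=2g(\xi,Z).
\]
Hence $\partial_su=\partial_tv$ and $\partial_tu=-\partial_sv$, so $u+iv$ is an entire function of $s+it$. It is bounded because $M$ is compact, and therefore constant by Liouville's theorem. Thus $g(\xi,Z)=\partial_su=0$.
\end{proof}

\begin{prop}\label{prop:rank}
If $M$ has rank at least two, then $\psi$ is Killing.
\end{prop}

\begin{proof}
By (S3), every unit vector $X\in\m$ belongs to a commuting orthonormal pair $X,Y$. Lemma~\ref{lem:flat} then gives $[X,\xi_o]=0$. By (S1) we get $R_{X,\xi_o}=0$ for all $X$, so $\Ric(\xi_o,\xi_o)=0$ and $\xi_o=0$. The point $o$ was arbitrary.
\end{proof}

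\section{The Cayley plane}\label{sec:cayley}

We need two local identities. In both, $\psi$ is a conformal Killing $2$-form on a manifold of dimension $n\ge3$ with $\Ric=\lambda g$.

\begin{lem}\label{lem:aut}
At every point, the rotations $e^{t\psi}$ preserve $R$.
\end{lem}

\begin{proof}
Put $h(X):=g(\nabla_X\xi,X)$ and let $X,Y$ be orthonormal. The covariant derivative of \eqref{eq:basic} gives
\[
 (\nabla^2_{Y,X}\psi)(X,Y)=h(Y),\qquad (\nabla^2_{X,Y}\psi)(X,Y)=-h(X).
\]
Subtracting and using the Ricci identity, we obtain
\begin{equation}\label{eq:ricci}
 h(X)+h(Y)=g(R_{X,Y}Y,\psi X)+g(R_{Y,X}X,\psi Y).
\end{equation}
Take $X=e_1$ and sum over $Y=e_2,\dots,e_n$. The left-hand side gives $(n-2)h(X)-\delta\xi$, and $\delta\xi=0$ since $\delta^2=0$. The first term on the right gives $\Ric(X,\psi X)=\lambda g(X,\psi X)=0$. The second gives the scalar product of the symmetric endomorphism $Y\mapsto R_{Y,X}X$ with the skew-symmetric endomorphism $\psi$, which is also zero. Hence $h=0$.

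The right-hand side of \eqref{eq:ricci} therefore vanishes for all orthonormal pairs. It is half the derivative at $t=0$ of the sectional curvature of the plane spanned by $e^{t\psi}X$ and $e^{t\psi}Y$. So the one-parameter group $e^{t\psi}$ preserves the sectional curvature, which determines $R$.
\end{proof}

\begin{lem}\label{lem:div}
If $R$ is parallel, then $\delta(\cR\psi)=\frac{\lambda}{n-1}\,\delta\psi$.
\end{lem}

\begin{proof}
Since $\cR$ is symmetric and parallel, \eqref{eq:ck} gives
\begin{align*}
 -\delta(\cR\psi)(Y)&=\sum_i\langle\nabla_{e_i}\psi,\cR(e_i\wedge Y)\rangle\\
 &=\frac16\sum_{i,j,k}d\psi(e_i,e_j,e_k)\,g(R_{e_i,Y}e_k,e_j)+\sum_i g(R_{e_i,Y}\xi,e_i).
\end{align*}
The first sum vanishes by the first Bianchi identity. The second is $\Ric(\xi,Y)=-\frac{\lambda}{n-1}\,\delta\psi(Y)$.
\end{proof}

\begin{prop}\label{prop:cayley}
Every conformal Killing $2$-form $\psi$ on $\OP^2$ is Killing.
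\end{prop}

\begin{proof}
By Lemma~\ref{lem:aut} and (S4), we have $\psi_o\in\kk$. By (S1), the symmetric operator $\cR$ takes values in $\kk$, so it vanishes on $\kk^\perp$. Its eigenspaces in $\kk$ are $K$-invariant, hence ideals. As $\kk$ is simple, $\cR$ acts on it by a scalar $\mu$, and
\[
 36\mu=\tr\cR=\tfrac12\cdot16\lambda .
\]
Since $o$ was arbitrary, $\cR\psi=\frac29\lambda\,\psi$ everywhere. Lemma~\ref{lem:div} now reads
\[
 \tfrac29\lambda\,\delta\psi=\tfrac1{15}\lambda\,\delta\psi ,
\]
and $\lambda>0$ implies $\delta\psi=0$.
\end{proof}

\section{The classification}

\subsection{Proof of Theorem \ref{thm:main}}
Suppose that $M$ carries a conformal Killing $2$-form which is not Killing. By Proposition~\ref{prop:rank} the rank of $M$ is one, and by Proposition~\ref{prop:cayley} $M$ is not homothetic to $\OP^2$. By (S5) it is homothetic to $\mathbb S^n$, $\CP^m$ or $\HP^q$. The converse is provided by the known examples of \cite{Se,MS03,DP}, which we recall below. \qed

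\subsection{The examples}
For completeness, we verify the three families in one computation. With the usual normalization, their curvature operator is
\[
 \cR(X\wedge Y)=X\wedge Y+\sum_aJ_aX\wedge J_aY+2\,\Pi(X\wedge Y),
 \qquad \Pi\beta:=\sum_a\langle\beta,J_a\rangle J_a .
\]
Here $\{J_a\}$ is empty for $\mathbb S^n$, consists of the complex structure for $\CP^m$, and is a local quaternionic triple for $\HP^q$. The operator $\Pi$ is globally defined and parallel. Moreover $\cR J_a=cJ_a$, and thus $\Pi\cR=c\,\Pi$, with $c=2m+2$ for $\CP^m$ and $c=4q$ for $\HP^q$. For the sphere put $c=1$.

Let $V\neq0$ be a Killing vector field, so that $\nabla_X(\nabla V)=-\cR(X\wedge V)$, and set $\psi:=\frac3c\,\Pi(\nabla V)-\nabla V$. Then
\[
 \nabla_X\psi=(\cR-3\Pi)(X\wedge V)
 =X\wedge V+\sum_a\bigl(J_aX\wedge J_aV-g(J_aX,V)J_a\bigr).
\]
Each term of the last sum is annihilated by $X\lrc$, so the sum equals $X\lrc\alpha$ for a $3$-form $\alpha$. Skew-symmetrizing and contracting give $d\psi=3\alpha$ and $\delta\psi=-(n-1)V$. Hence $\psi$ satisfies \eqref{eq:ck} with $\xi=V\ne0$.

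\begin{thebibliography}{99}

\bibitem{Ba}
C.~Batista,
\emph{Integrability conditions for Killing--Yano tensors and conformal Killing--Yano tensors},
arXiv:1406.3069.

\bibitem{BMS}
F.~Belgun, A.~Moroianu and U.~Semmelmann,
\emph{Killing forms on symmetric spaces},
Differential Geom. Appl. \textbf{24} (2006), 215--222.

\bibitem{DP}
L.~David and M.~Pontecorvo,
\emph{A characterization of quaternionic projective space by the conformal-Killing equation},
J. Lond. Math. Soc. (2) \textbf{80} (2009), 326--340.

\bibitem{He}
S.~Helgason,
\emph{Differential Geometry, Lie Groups, and Symmetric Spaces},
Graduate Studies in Mathematics, vol.~34, American Mathematical Society, 2001.

\bibitem{LS}
U.~Lindstr\"om and \"O.~Sar{\i}o\u{g}lu,
\emph{New currents with Killing--Yano tensors},
arXiv:2104.12451.

\bibitem{MN}
V.~Matveev and Y.~Nikolayevsky,
\emph{On Killing tensors on Riemannian symmetric spaces},
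arXiv:2604.27950.

\bibitem{MS03}
A.~Moroianu and U.~Semmelmann,
\emph{Twistor forms on K\"ahler manifolds},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{2} (2003), 823--845.

\bibitem{MS26}
A.~Moroianu and U.~Semmelmann,
\emph{Conformal Killing $2$-forms on compact symmetric spaces},
arXiv:2609.21773.

\bibitem{Pe}
R.~Penrose,
\emph{Quasi-local mass and angular momentum in general relativity},
Proc. Roy. Soc. London Ser. A \textbf{381} (1982), 53--63.

\bibitem{Se}
U.~Semmelmann,
\emph{Conformal Killing forms on Riemannian manifolds},
Math. Z. \textbf{245} (2003), 503--527.

\bibitem{Ta}
S.~Tachibana,
\emph{On conformal Killing tensor in a Riemannian space},
Tohoku Math. J. (2) \textbf{21} (1969), 56--64.

\bibitem{Wo}
J.~A.~Wolf,
\emph{Spaces of Constant Curvature},
6th ed., AMS Chelsea Publishing, 2011.

\end{thebibliography}

\end{document}
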